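# Exact vortex counting in non-Bloch quench dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic skyrmions in a non-Bloch quench are known to be quantized for two-band chains with real spectra and a common, circular generalized Brillouin zone (GBZ). We prove exact counting rules that need none of these conditions. In a two-band chain with sublattice symmetry, the vortices of the momentum-time spin texture settle into finitely many rows. One vortex per row then gives the winding number at a finite time, for pure or mixed states, real or complex spectra, and any mismatch of the GBZs. The skyrmion charges of the rows add up to the spectral winding number, so the texture itself identifies the contours that carry the non-Bloch invariant. We extend these rules to any number of bands, and show that complex energies produce asymptotically quantized dynamic Chern numbers without fixed points. A time-averaged rule holds for non-unitary quantum walks on both sides of the non-Bloch parity-time transition.

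---

The non-Hermitian skin effect invalidates the Bloch description of an open chain, whose edge states are instead predicted by winding numbers on the generalized Brillouin zone (GBZ) [1,2]. Without skin effects, winding numbers can be read from the momentum-time skyrmions that follow a quench [3–5]. Li, Sun, Zhang and Yi carried this idea over to the GBZ [6]. Their dynamic Chern numbers rest on fixed points of the evolution, which they established for two-band Hamiltonians $H^i$ and $H^f$ with real spectra and the same circular GBZ. Outside that setting they found only approximate remnants of skyrmions.

Later work has relaxed some of these conditions by using other observables. Wang *et al.* measured a biorthogonal chiral displacement, which still needs a real spectrum [7]. Lin and Zhang used infinite-time spin textures of two-band and Clifford-algebra models, with separate prescriptions for real and complex spectra and with the GBZ as input [8]. For two-band Lindbladians, D'Abbruzzo and Fazio replaced the GBZ by a sweep over circles, given the hopping range [9]. Their long-time limit fails at momenta where the dynamics oscillates, and they left the multiband problem open.

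Here we show that the oscillating momenta carry an exactly quantized structure. Instead of fixed points we follow vortices of the spin texture, which are stable under deformations. They obey two counting rules, one for the sublattice winding number and one for the spectral winding number. Together these give the non-Bloch invariant at a finite time, with no prior knowledge of the GBZ, the eigenvectors or the hopping range, and they extend to multiband chains.

***Quenching on an arbitrary contour:—*** Consider a finite-range chain with $N$ orbitals on each of two sublattices $A$ and $B$. Its post-quench Hamiltonian is

$$
H^f(\beta)=\begin{pmatrix}0&a(\beta)\\ b(\beta)&0\end{pmatrix},\tag{1}
$$

where $a$ and $b$ are $N\times N$ Laurent polynomials. As in Refs. [6–8], we study bulk evolution. For a localized packet on the infinite chain, $\psi(\beta,t)=\sum_n\beta^{-n}\psi_n(t)$ obeys $i\partial_t\psi=H^f(\beta)\psi$ exactly, for every $\beta\neq0$.

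On a closed contour $\beta(k)$ where $\det(ab)\ne0$, let $w_a$ and $w_b$ be the winding numbers of $\det a$ and $\det b$. The sublattice and spectral winding numbers are

$$
\nu=\tfrac12(w_b-w_a),\qquad W=w_a+w_b .\tag{2}
$$

Let $M$ be the order of the pole of $\det(ab)$ at the origin, and order its roots by modulus. We assume that $|\beta_M|<|\beta_{M+1}|$, which is the non-Bloch gap condition at zero energy. For $N=1$ the GBZ then encloses exactly the first $M$ roots [10,11]. Hence **the non-Bloch winding number $\nu_f$ equals $\nu$ on any circle $|\beta|=r$ with $W=0$.** For $N>1$ we define $\nu_f$ by the same root count.

We first take $N=1$ and write $E=\sqrt{ab}$. Let $\rho(k,0)$ be any pure or mixed state on the contour, and let $\rho(k,t)=e^{-iH^ft}\rho(k,0)e^{iH^{f\dagger}t}$. The contour and the initial state are assumed continuous and subanalytic in $k$. This allows piecewise analytic data with algebraic singularities, such as the cusps of a GBZ. The cross-couplings between $k$-sectors in Ref. [6] only modify $\rho(k,0)$, so they need not be small.

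We use the ordinary spin texture $\boldsymbol n=\mathrm{Tr}(\rho\boldsymbol\sigma)/\mathrm{Tr}\rho$ and its instantaneous winding number

$$
w(t)=\frac1{2\pi}\oint d\arg m(k,t),\qquad m=\rho_{BA}\propto n_1+in_2 .\tag{3}
$$

A vortex is a zero of $m$ with nonzero phase winding $v$ in the $(t,k)$ plane. As time passes a vortex, $w$ jumps by $v$.

**Result 1.** *Suppose that (i) the zeros of $m$ are isolated at late times, and (ii) wherever $E$ is purely imaginary, $\rho(k,0)$ is not the decaying eigenstate. Then after a finite time $t_0$ all vortices lie on finitely many rows $k=k_j(t)$. Each row converges to a fixed momentum. Its vorticities alternate between $+1$ and $-1$, with a spacing in time that tends to $\pi/(2|\mathrm{Re}\,E|)$.*

*Let $v_j(t)$ be the vorticity of the first vortex on row $j$ after time $t$. Whenever $t>t_0$ and $w(t)$ is defined,*

$$
\boxed{\ \nu=w(t)+\frac12\sum_j v_j(t).\ }\tag{4}
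$$

*The average of $w$ over $[t_0,T]$ equals $\nu+O(1/T)$.*

*For a pure state the vortex cores alternate between the poles $n_3=\pm1$. The charge $s_j=vn_3$ is therefore constant along a row, and*

$$
\boxed{\ W=\sum_j s_j .\ }\tag{5}
$$

*If the spectrum on the contour is real, these statements hold from $t=0$.*

The proof is in Sec. A of the Supplemental Materials, which also shows that (ii) cannot be dropped. The charge $s_j$ is the local degree of $\boldsymbol n$ at either pole, so two successive vortices form a skyrmion of charge $s_j$.

Two consequences follow. First, take the protocol of Ref. [6]: the contour is the GBZ of $H^f$, and the initial state is the lower band of $H^i$ on its own GBZ. Then $w(0)=\nu_i$, and for real spectra

$$
\nu_f-\nu_i=\frac12\sum_jv_j(0).\tag{6}
$$

This gives the full signed difference for GBZs of any size and shape, and it forces at least $2|\nu_f-\nu_i|$ rows. In the Hermitian limit the rows sit at the critical momenta of Vajna and Dóra [12], where the dynamical topological order parameter also jumps [13].

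Second, the GBZ is not needed. From one recorded evolution of a packet, we form the texture on circles of different radii, as in Ref. [9]. By Eq. (5), a circle yields the non-Bloch invariant if it has equally many skyrmion and antiskyrmion rows. Equation (4) then gives $\nu_f$.

As an example, take the Su-Schrieffer-Heeger (SSH) chain of Ref. [6], with $a=t_1+\gamma+t_2/\beta$, $b=t_1-\gamma+t_2\beta$, $t_1>|\gamma|$ and $t_2>0$. Let $r_i$ and $r_f$ be the GBZ radii, and let $x=t_2/\sqrt{t_1^2-\gamma^2}$. For $\nu_i\ne\nu_f$, the Chern integral of Ref. [6] has modulus $2r_ir_f/(r_i^2+r_f^2)$, which tends to zero at large mismatch (Sec. B). The rows instead lie at

$$
\cos k_j=-\frac{1+x_ix_f}{x_i+x_f}.\tag{7}
$$

There are two rows if $\nu_i\neq\nu_f$ and none otherwise, for every value of $r_i/r_f$.

***Beyond two bands:—*** For general $N$ we evolve $N$ orbitals and collect them in a $2N\times N$ matrix $\Psi(\beta,t)$. Let $f_A$ and $f_B$ be the determinants of its two sublattice blocks, and use $m=f_Bf_A^*$ in Eq. (3). The charge of a vortex is $s=v$ at a zero of $f_B$, and $s=-v$ at a zero of $f_A$.

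Where the eigenvalues $E_1^2,\dots,E_N^2$ of $ab$ are distinct and nonzero, we have

$$
f_A=\sum_{\sigma}c_\sigma e^{-it\sigma\cdot E},\qquad
f_B=\sum_{\sigma}q_\sigma c_\sigma e^{-it\sigma\cdot E},\qquad
q_\sigma=\frac{\det b}{\prod_l\sigma_lE_l}.\tag{8}
$$

Here $\sigma\in\{\pm1\}^N$, and the amplitudes $c_\sigma(\beta)$ are fixed by the initial state. The key fact is that $q_\sigma^2=\det b/\det a$ for every $\sigma$. Whichever term dominates, $f_B/f_A$ approaches the same function up to sign, and no band has to be isolated or tracked.

**Result 2.** *Suppose that no $E_l$ is constant and that the $E_l^2$ are distinct for generic $\beta$. Let $\Psi(\beta,0)$ be holomorphic on a closed annulus, with no $c_\sigma$ identically zero. On all but finitely many circles $|\beta|=r$ in the annulus, real energies occur at only finitely many momenta $k_j$, and the following hold.*

*(a) If only one pair $\pm E_j$ is real at each $k_j$, then each $k_j$ carries exactly one row, and Eqs. (4) and (5) hold after a finite time. Moreover, let $|\Phi(k,t)\rangle$ be the normalized Slater determinant. For small fixed $\delta>0$,*

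$$
\lim_{t\to\infty}\frac1\pi\int_t^{t+\pi/|E_j|}\!dt'\int_{k_j-\delta}^{k_j+\delta}\!dk\;\mathrm{Im}\langle\partial_{t'}\Phi|\partial_k\Phi\rangle=s_j=\pm1 .\tag{9}
$$

*(b) If the initial orbitals are the $N$ sites of sublattice $A$ in one cell, then Eqs. (4) and (5) hold for all $t>0$ at which $w$ is defined. There is one row for each real pair, even when several pairs are real at the same $k_j$.*

*(c) Suppose that no relation $\sum_ln_lE_l=0$, with integers $n_l$ of odd sum, holds identically in $\beta$. Then for all but countably many $r$, however many pairs are real at once,*

$$
\lim_{T\to\infty}\frac1T\int_0^Tw(t)\,dt=\nu .\tag{10}
$$

The proof is in Sec. C. Times at which $w$ is undefined have density zero and are omitted from averages. Equation (10) averages an integer-valued winding number, in contrast to the winding of a time-averaged texture in Ref. [14].

For $N=1$ the condition in (a) is automatic, and the integrand in Eq. (9) is the usual skyrmion density. Relaxation on the two sides of a row takes over the role of the fixed points. Parts (b) and (c) cover multiband chains with real hoppings, where several bands can be real at $k=0$ or $\pi$. In particular, (b) determines $\nu_f$ exactly for every gapped chain of the form (1) without flat or identically degenerate bands, using only the first vortex of each row.

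To illustrate (b), take $t_1=1$, $\gamma=0.8$ and $t_2=1.5$, the final Hamiltonian in Fig. 2 of Ref. [6]. Then $ab=2.61+2.7\beta+0.3/\beta$, and $w(0^+)=w_b=1$ for $r>2/15$. The first vortex on each row has $v_j=-s_j$.

- On the unit circle there is one row, at $k=0$, with $s=1$. Thus $W=1$ and $\nu=1/2$, the Bloch value. Skyrmions therefore exist in the ordinary Brillouin zone too, in a strip whose width shrinks as $1/t$.
- For $2/15<r<5/6$ and $r\neq1/3$, there are rows of opposite charge at $k=0$ and $k=\pi$. Thus $W=0$ and $\nu_f=1$.

***Non-unitary quantum walk:—*** A two-band chiral walk with unit determinant, such as that of Refs. [6,7], takes the following form in the eigenbasis of its chiral operator:

$$
U(\beta)=\cos E-i\begin{pmatrix}0&a\\ b&0\end{pmatrix},\qquad ab=\sin^2E .\tag{11}
$$

Its winding number $\nu$ is again given by Eq. (2). Vortices generally fall between time steps, but the averaged rule survives.

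**Result 3.** *Let $\cos E$ be non-constant. Take any finitely supported initial state for which $\psi(\beta,0)$ is not an eigenvector of $U(\beta)$ identically in $\beta$. Then on all but countably many circles,*

$$
\lim_{T\to\infty}\frac1T\sum_{t=1}^Tw(t)=\nu .\tag{12}
$$

The proof is in Sec. D. The GBZ of the walk in Refs. [6,7] is a circle, so in a gapped phase almost every nearby radius gives $\nu_f$. This includes the phase with broken non-Bloch parity-time symmetry, where both signals measured in Ref. [7] lose their quantization.

***Discussion:—*** The link between quench textures and non-Bloch topology is exact, and it does not depend on fixed points, matching GBZs or real spectra.

Such generality cannot be obtained by filtering a biorthogonal expectation value with fixed weights over a finite time. Any such quantity, or its real part, is harmonic in the complex hopping $t_2$. Its value at $t_2=0$, where $\nu_f=0$, therefore equals its mean over the circle $|t_2|=2\sqrt{t_1^2-\gamma^2}$, where $\nu_f=1$. It must miss $\nu_f$ by at least $1/2$ for one of these gapped SSH chains.

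Our results concern ideal bulk dynamics in one dimension. We have not bounded $t_0$ outside the cases where it vanishes, nor the noise amplified by the weights $r^{-n}$. These estimates, and the corresponding rules in higher dimensions, remain open.

---

# Supplemental Materials

We prove Results 1–3 and derive the SSH formulas of the main text.

## A. Vortex rows in a two-band quench

Choose a local branch $E=\omega+i\kappa$ and set $q=b/E$, so that $q^2=b/a$. The eigenvectors of $H^f$ are $e_\pm=(1,\pm q)^T$, with eigenvalues $\pm E$. Writing $\rho(k,0)=\sum_{\mu,\mu'}\rho_{\mu\mu'}e_\mu e_{\mu'}^\dagger$, we find

$$
m=q\,(X+iY),\qquad X=\rho_{++}e^{2\kappa t}-\rho_{--}e^{-2\kappa t},\qquad Y=-2\,\mathrm{Im}\!\left(\rho_{-+}e^{2i\omega t}\right).\tag{S1}
$$

Changing the branch reverses the signs of $E$, $q$, $X$ and $Y$.

*Formation of rows.* The function $X$ is built from subanalytic functions on compact arcs and the real exponential. It is therefore definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. We use two standard consequences [15]:

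- For large $t$, a definable subset of the $(k,t)$ strip is a finite disjoint union of graphs $k=k_j(t)$ and regions between such graphs.
- A definable function of $t$ is eventually $C^1$ and either constant or strictly monotone. Its derivative is also definable.

Apply the first fact to the set $X=0$. Suppose that $X$ vanished on an open region. Then $\kappa=0$ and $\rho_{++}=\rho_{--}$ on an arc, where necessarily $\omega\ne0$. At every momentum of the arc, $Y$ would vanish at least once per time $\pi/(2|\omega|)$. This contradicts (i). Hence $X=0$ consists, at late times, of finitely many curves $k_j(t)$, and each converges by the second fact.

At a momentum with $\omega=0$, choose $\kappa>0$. Positivity of $\rho$ and (ii) give $\rho_{++}>0$. By compactness,

$$
\kappa X>0\quad\text{in a fixed neighborhood of }\{\omega=0\}\text{ for all large }t.\tag{S2}
$$

Each curve therefore converges to a point with $\omega\ne0$. Near it we choose the branch $\omega>0$, with limit $\omega_j$.

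Along the curve, $\rho_{-+}$ is eventually nonzero, since otherwise it would eventually vanish identically and violate (i). It also stays in one quadrant, so its argument is bounded and definable. Thus

$$
Y=-2|\rho_{-+}|\sin\phi_j,\qquad \phi_j(t)=\big[\arg\rho_{-+}+2\omega t\big]_{k=k_j(t)} .\tag{S3}
$$

We have $\phi_j/t\to2\omega_j$, and $\phi_j'$ is eventually monotone. It follows that $\phi_j'\to2\omega_j>0$. The zeros of $m$ occur when $\phi_j\in\pi\mathbb Z$, with the stated spacing.

Set $s_j=+1$ if $X$ passes from negative to positive as $k$ increases through the curve, and $s_j=-1$ in the opposite case. These curves are the rows. Where $X$ keeps its sign, $X+iY$ stays in a half-plane, so the zeros have no vorticity and do not contribute below.

*The winding number.* Fix a late time at which $m$ has no zero. Away from $X=0$, write

$$
m=\tilde q\,\big(|X|+iY\,\mathrm{sgn}X\big),\qquad \tilde q=q\,\mathrm{sgn}X .
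$$

Both factors are independent of the branch. Since $\tilde q^2=b/a$, the changes of $\arg\tilde q$ on the arcs between rows add up to $2\pi\nu$.

The second factor has an argument in $[-\pi/2,\pi/2]$. This argument jumps by $\pi s_j\,\mathrm{sgn}Y$ at row $j$, and its continuous changes around the contour must cancel these jumps. Therefore

$$
w(t)=\nu+\frac12\sum_js_j\,\mathrm{sgn}\sin\phi_j(t).\tag{S4}
$$

At a zero on row $j$, $X$ changes sign across the row and $Y$ changes sign along it. A small box around the zero then gives the vorticity $v=s_j\cos\phi_j$, which is the jump of the $j$th term in Eq. (S4). The vorticities thus alternate, and the next one after time $t$ is $v_j(t)=-s_j\,\mathrm{sgn}\sin\phi_j(t)$. This proves Eq. (4).

Next, $\int\mathrm{sgn}\sin\phi_j\,dt=\int\mathrm{sgn}\sin\phi\;d\phi/\phi_j'$. The factor $1/\phi_j'$ is bounded and monotone, and $\mathrm{sgn}\sin\phi$ has a bounded primitive. The integral is therefore bounded in $T$, which gives the $O(1/T)$ estimate.

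*The total charge.* For a pure state $c_+e_++c_-e_-$,

$$
\frac{\psi_B}{\psi_A}=q\,\frac{1-z}{1+z},\qquad z=\frac{c_-}{c_+}e^{2iEt}.
$$

On a row $z=e^{i\phi_j}$. At a vortex we thus have $n_3=\cos\phi_j$ and $vn_3=s_j$.

Now consider $\tilde E=E\,\mathrm{sgn}X$, which is independent of the branch. By Eq. (S2) it avoids the negative imaginary axis, so we may take $\arg\tilde E\in(-\pi/2,3\pi/2)$. This argument jumps by $-\pi s_j$ at row $j$. Its continuous changes add up to $\pi W$, because $\tilde E^2=ab$. The total change is zero, which proves Eq. (5).

For a real spectrum, $X$ is independent of time and each $\phi_j$ is linear in $t$. The whole argument then applies from $t=0$. The lower band $(1,-q_i)^T$ of $H^i$ has $w(0)=\nu_i$, which gives Eq. (6). ∎

*Necessity of (ii).* Let $H^f$ be $i$ times a Hermitian SSH Hamiltonian, and let $H^i$ be a Hermitian SSH Hamiltonian with $\nu_i\ne\nu_f$. Then $\omega=0$ and $c_\pm=(1\pm g)/2$, where $g=-q_i/q_f$ has unit modulus. The product $c_-c_+^*$ is purely imaginary, and it is nonzero wherever $X=0$. Hence $m$ never vanishes, and $w(t)=\nu_i$ at all times.

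## B. SSH model with mismatched GBZs

On the GBZ, whose radius is $r=\sqrt{(t_1-\gamma)/(t_1+\gamma)}$, one has $q=re^{i\alpha}$ with $\alpha=\arg(1+xe^{ik})$. For the initial state $(1,-q_i)^T$,

$$
c_\pm=\frac12\Big(1\mp\frac{r_i}{r_f}e^{i(\alpha_i-\alpha_f)}\Big),\qquad X=-\frac{r_i}{r_f}\cos(\alpha_i-\alpha_f).\tag{S5}
$$

The condition $X=0$ is Eq. (7). It has two solutions exactly when $(1-x_i)(1-x_f)<0$, that is, when $\nu_i\neq\nu_f$.

The biorthogonal spin of Ref. [6] precesses once per period at the fixed height

$$
h(k)=\frac{|c_+|^2-|c_-|^2}{|c_+|^2+|c_-|^2}=-\frac{2r_ir_f}{r_i^2+r_f^2}\cos(\alpha_i-\alpha_f).
$$

Up to orientation, its Chern integral between $k=0$ and $k=\pi$ is $[h(\pi)-h(0)]/2$, which gives the modulus quoted in the main text. The total charge of the rows in the same interval is $[\mathrm{sgn}\,h(\pi)-\mathrm{sgn}\,h(0)]/2$. The two agree when $r_i=r_f$, which recovers the quantized value of Ref. [6].

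## C. Quench dynamics with any number of bands

*Expansion.* Let $ab\,u_l=E_l^2u_l$. The eigenvectors of $H^f$ are $(u_l,\pm bu_l/E_l)^T$. Hence, for suitable row vectors $y_l^\pm$,

$$
\Psi_A=\sum_lu_l\big(y_l^+e^{-iE_lt}+y_l^-e^{iE_lt}\big),\qquad
\Psi_B=\sum_l\frac{bu_l}{E_l}\big(y_l^+e^{-iE_lt}-y_l^-e^{iE_lt}\big).
$$

Multilinearity of the determinant gives Eq. (8). The product $\prod_\sigma c_\sigma$ is invariant under permutations and sign changes of the $E_l$, so it is meromorphic in $\beta$.

*Regular circles.* We exclude every circle that contains one of the following.

1. A zero of $\det(ab)$, of the discriminant of $ab$, or of $\prod_\sigma c_\sigma$. There are finitely many such points.
2. A point with $\mathrm{Im}E_l=\partial_k\mathrm{Im}E_l=0$. These points form a semialgebraic set. Along an arc of this set with varying radius, $dE_l/d\beta$ would vanish and $E_l$ would be constant. So only finitely many radii occur.
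3. A transversal intersection of two curves $\mathrm{Im}E_l=0$ and $\mathrm{Im}E_{l'}=0$. These points form a discrete semialgebraic set, which is finite.

On any remaining circle there are finitely many momenta $k_j$ with real energies. At a given $k_j$, label the real ones $E_1,\dots,E_p>0$, and take $\mathrm{Im}E_l>0$ for $l>p$. By items 2 and 3,

$$
\partial_kE_l(k_j)=\lambda\mu_l\quad(l\le p),\qquad \mathrm{Im}\lambda>0,\quad \mu_l\in\mathbb R\setminus\{0\}.\tag{S6}
$$

The sign $s_l=\mathrm{sgn}\,\mu_l$ is the direction in which $E_l^2$ crosses the positive real axis. The sum of these signs over all crossings is the winding number $W$ of $\det(ab)$. This is the crossing count familiar from the non-Hermitian Nielsen-Ninomiya theorem [16].

*Late-time winding.* On the circle, $|\mathrm{Im}E_l(k)|\ge c\min_j|k-k_j|$, where $c$ denotes a positive constant. Fix a large $L$. Outside the windows $|k-k_j|\le L/t$, a single $\sigma$ dominates Eq. (8), and

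$$
f_B/f_A=q_\sigma\big[1+O(e^{-cL})\big].
$$

These arcs contain no vortices. Since $q_\sigma^2=\det b/\det a$, they contribute $\nu+O(e^{-cL})+O(L/t)$ to $w$.

Inside a window, put $k=k_j+u/t$ and $\phi=t(E_1,\dots,E_p)|_{k_j}$. Remove the common factor $\exp[-it\sum_{l>p}E_l(k)]$ from $f_A$ and $f_B$. Terms with $\sigma_l=-1$ for some $l>p$ are exponentially small, so

$$
f_A=F(\phi+\lambda\mu u)+O(1/t),\qquad f_B=K\,F(\phi+\eta+\lambda\mu u)+O(1/t).\tag{S7}
$$

Here $K\neq0$ is a constant, $\eta=(\pi/2,\dots,\pi/2)$, and

$$
F(\theta)=\sum_{\sigma\in\{\pm1\}^p}c_{(\sigma,+,\dots,+)}(k_j)\,e^{-i\sigma\cdot\theta}.
$$

The errors are uniform for complex $u$ in bounded sets and for bounded complex shifts of $t$. By Cauchy's estimates they also control first derivatives.

Let $\Sigma_j\subset(\mathbb R/\pi\mathbb Z)^p$ be the set of $\phi$ for which either copy of $F$ in Eq. (S7) vanishes at some real $u$. Such zeros are confined to $|u|\le L$, so $\Sigma_j$ is closed. For $\phi\notin\Sigma_j$ define

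$$
\Delta_j(\phi)=\frac1{2\pi}\int_{u=-\infty}^{\infty}d\arg\frac{F(\phi+\eta+\lambda\mu u)}{F(\phi+\lambda\mu u)} .
$$

The limits of the ratio at $u=\pm\infty$ agree up to sign. Thus $\Delta_j$ is locally constant, with values in $\frac12\mathbb Z$. Since $F(\theta+2\eta)=(-1)^pF(\theta)$,

$$
\Delta_j(\phi+\eta)=-\Delta_j(\phi).\tag{S8}
$$

Fix $\epsilon>0$. At every sufficiently large time for which each $\phi$ is at least $\epsilon$ away from its $\Sigma_j$,

$$
w(t)=\nu+\sum_j\Delta_j(\phi).\tag{S9}
$$

Indeed, both sides lie in $\frac12\mathbb Z$, and their difference is $O(e^{-cL})+o(1)$.

At the remaining late times, $w$ is uniformly bounded wherever it is defined. To see this, note that the functions of $u$ in Eq. (S7) approach a compact family of entire functions, none identically zero. They have a bounded number of zeros in $|u|\le2L$, and their arguments have bounded variation on $[-L,L]$.

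*Proof of (a).* For $p=1$ we have $F(\theta)\propto\cos(\theta+\theta_0)$ with a complex constant $\theta_0$. The line $\phi+\theta_0+\lambda\mu u$ meets the real axis once, at a point $\xi=E_jt+\text{const}$. The tangent function maps this line to a path from $-is$ to $is$ that crosses the real axis only at $\tan\xi$. Hence

$$
\Delta_j=\tfrac12\,s\,\mathrm{sgn}\sin2\xi .\tag{S10}
$$

The limiting $f_B$ and $f_A$ vanish alternately, at $\xi\in\frac\pi2\mathbb Z$. Each zero is nondegenerate in $(t,u)$, with index $\mathrm{sgn}[E_j\mathrm{Im}(\lambda\mu)]=s$. By the $C^1$ estimate, the exact late-time zeros are in one-to-one correspondence with these and have the same indices. They form a row of charge $s$, which proves Eq. (5).

At each vortex, $w$ jumps by $v$ while $\frac12\sum_jv_j(t)$ jumps by $-v$. Their sum is therefore constant at late times. Away from the vortices, Eq. (S10) reads $\Delta_j=-v_j(t)/2$, so Eq. (S9) identifies the constant as $\nu$. This proves Eq. (4).

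For Eq. (9), consider $|k-k_j|\le\delta$. Up to a scalar factor, the Slater determinant is

$$
e^{-iEt'}\Phi_+(k)+e^{iEt'}\Phi_-(k)+O(e^{-ct}),
$$

with $\Phi_\pm$ analytic and linearly independent. Its Fubini-Study speed is $O(e^{-c|u|})$ along $t'$ and $O(t)$ along $k$. In the variables $(t',u)$ the curvature is thus $O(e^{-c|u|})$, uniformly in $t$.

By dominated convergence we may replace $\Phi_\pm(k)$ by $\Phi_\pm(k_j)$, and $Et'$ by $\theta=E_jt'+\lambda\mu u$. During one period, $\theta$ covers the cylinder $\mathbb C/\pi\mathbb Z$ once, with orientation $s$. The state then covers the projective line through $\Phi_\pm$ once, and its Chern number is $s$.

*Proof of (b).* For this initial state $c_\sigma=2^{-N}$, and

$$
f_A=\prod_l\cos E_lt,\qquad f_B=\det b\,\prod_l\frac{-i\sin E_lt}{E_l}.
$$

For $t>0$ the zeros lie exactly at $k=k_j$ and $t\in(\pi/2E_l)\mathbb Z$, with $E_l$ real. Each real pair gives an alternating row of charge $s_l$, and coincident zeros are counted with multiplicity. This proves Eq. (5), and shows that $w+\frac12\sum v_j$ is constant for all $t>0$. Since $F=\prod_l\cos\theta_l$ up to a constant, each $\Delta_j$ is a sum of terms of the form (S10). Equation (S9) again identifies the constant as $\nu$.

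*Proof of (c).* By the Kronecker-Weyl theorem, $\phi(t)$ equidistributes on the torus

$$
G=\{\phi:\ e^{2in\cdot\phi}=1\text{ for all }n\in\mathbb Z^p\text{ with }n\cdot E(k_j)=0\}.
$$

A function $n\cdot E(\beta)$ that is not identically zero has countably many zeros. After countably many radii are excluded, every relation defining $G$ therefore holds identically. Differentiating it gives $n\cdot\mu=0$, so $\mu$ is tangent to $G$. By hypothesis $\sum_ln_l$ is even, so $\eta\in G$.

The set $\Sigma_j\cap G$ has Haar measure zero. Indeed, for fixed $\phi$ the function $\zeta\mapsto F(\phi+\mu\zeta)$ is entire. It is not identically zero, because its extreme exponent occurs only once, so it has countably many zeros. Each zero has a unique form $\zeta=\tau+\lambda u$ with $\tau$ and $u$ real. The same holds with $\phi$ replaced by $\phi+\eta$. Thus the line $\phi+\tau\mu$ meets $\Sigma_j$ for only countably many $\tau$, and Fubini's theorem proves the claim.

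The fraction of time spent within $\epsilon$ of $\Sigma_j$ consequently tends to zero with $\epsilon$. Since $w$ and $\Delta_j$ are bounded, Eq. (S9) shows that the time average of $w$ is $\nu+\sum_j\int_G\Delta_j$. Each integral vanishes by Eq. (S8), because translation by $\eta$ preserves the Haar measure. ∎

## D. Quench dynamics in a quantum walk

Set $q=b/\sin E$. Then $q^2=b/a$ and $Ue_\pm=e^{\mp iE}e_\pm$, so Eq. (S1) holds at integer times. The product $c_+c_-=(b\psi_A^2-a\psi_B^2)/(4b)$ is a rational function, and it is not identically zero by hypothesis.

Exclude the circles that contain a zero of $ab$ or of $c_+c_-$, a point with $\kappa=\partial_k\kappa=0$, or a point with $E\in\pi\mathbb Q$. Since $\cos E$ is non-constant, the reasoning of Sec. C shows that only countably many radii are removed.

On any other circle, $X=0$ is equivalent to $2t\kappa(k)=\ln|c_-/c_+|$. For large $t$ this equation has one simple solution near each point $k_j$ of real quasienergy, and no others. The solutions have the form $k_j+u_j/t+O(t^{-2})$. The phase in Eq. (S3) is then

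$$
\phi_j(t)=2E(k_j)\,t+\text{const}+O(1/t).
$$

The derivation of Eq. (S4) involves a single time and any local branch of $E$, so it applies at each step. Because $E(k_j)/\pi$ is irrational, $\phi_j(t)$ is equidistributed modulo $2\pi$. The steps with $\sin\phi_j=0$ have density zero, and $\mathrm{sgn}\sin\phi_j$ has mean zero. Averaging Eq. (S4) gives Eq. (12). ∎
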